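\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\bA}{\mathbf A}
\newcommand{\m}{\mathfrak m}
\newcommand{\len}{\operatorname{len}}
\newcommand{\SCP}{\operatorname{SCP}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\tL}{\tilde L}
\newcommand{\tK}{\tilde K}

\title{Koetter--Vardy Duality for Tail-Biting Trellises of Group Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
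We extend the duality theorem for KV-trellises, proved over fields by Gluesing-Luerssen/Weaver (2011) and refined by Duursma (2015), to codes over arbitrary finite abelian alphabets, with no assumption on supports.
For each list of characteristic generators of a code we construct such a list for the dual code.
A selection of generators yields a group trellis of the code exactly when the complementary selection yields a group trellis of the dual code, and the two trellises are then local duals.
Over groups there are also KV-trellises without any group structure, and these can have state profiles that no group trellis attains.
We prove a duality for them as well.
It implies that a group code and its dual have the same minimal state profiles among product trellises, all attained by a single pair of lists.
Examples show that the dual rank condition cannot hold for all selections, and that the duality of state profiles fails for unrestricted trellises.
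Finally, every self-dual code over a field has a characteristic matrix that is dual to itself.

\section{Introduction}\label{S-Intro}

A linear block code has one minimal conventional trellis, but in general many minimal tail-biting trellises.
Koetter/Vardy~\cite{KV03} showed that for a $k$-dimensional code $\cC\subseteq\F^n$ all minimal state profiles arise by selecting $k$ independent rows of an $n\times n$ characteristic matrix and forming the product of their elementary trellises.
Such products are called KV-trellises.
They also showed that the characteristic spans of~$\cC^\perp$ are the reversals of those of~$\cC$, and conjectured that complementary selections give trellises of~$\cC$ and~$\cC^\perp$ with equal state profiles.

Gluesing-Luerssen/Weaver proved this for minimal trellises~\cite{GW11a}, and then in the following strong form~\cite[Thm.~4.3]{GW11b}.
Suppose~$\cC$ and~$\cC^\perp$ have full support.
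Then each characteristic matrix~$X$ of~$\cC$ has a partner~$Y$ for~$\cC^\perp$ such that $k$ rows of~$X$ are independent exactly when the complementary $n-k$ rows of~$Y$ are (the \emph{dual rank condition}), and in that case the two KV-trellises are local duals in the sense of Forney~\cite{Fo01}.
Duursma~\cite{Du15} gave a simpler proof by means of the unwrapped convolutional code.
He also characterized dual pairs by the orthogonality of their column spaces and settled the lexicographic form of the conjecture.
Conti/Boston~\cite{CB15} classified the minimal linear trellises of a code.
All of this concerns codes over a field.

For group codes, bases are replaced by the $p$-bases of Vazirani/Saran/Rajan~\cite{VSR96}.
Characteristic generators in this setting were studied by Kan/Li/Shen~\cite{KLS06} and by Yang/Qin~\cite{YQ07}, who use them to construct minimal product trellises.
A factorization theorem for group trellises is due to Forney~\cite{Fo15}, and the reversal of spans corresponds to the granule duality and the end-around theorem of Forney/Trott~\cite{FT04}.
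To our knowledge, the duality of KV-trellises has not been treated for group codes.
Two obstacles arise.
A set of characteristic generators need not generate a direct summand, so the matrix arguments are lost.
Moreover, the product trellis of a $p$-basis need not be a group trellis, and then it has no local dual.

Our main result is Theorem~\ref{T-main}.
It attaches to every characteristic list of a group code~$\cC$ a characteristic list of~$\cC^\perp$ with three properties.
First, a selection gives a group trellis of~$\cC$ if and only if its complement gives a group trellis of~$\cC^\perp$, and the two are then local duals.
Over a field this is the theorem of~\cite{GW11b}, now for symbol spaces of any dimension and without the support assumption.
Second, the spans of any selection carry a $p$-basis of~$\cC$ if and only if the reversed complementary spans carry one of~$\cC^\perp$.
Third, every minimal state profile of product trellises, for either code, is attained by complementary selections from the two fixed lists.

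One might hope for more, namely for the dual rank condition on all selections, or for a duality of state profiles among all trellises.
Both are false.
Example~\ref{E-fail} gives a code for which no pair of lists has the first property, and Example~\ref{E-nonlinear} refutes the second even over a field.
We close with a result on self-dual codes over fields, which repairs an assertion of Kan/Shen~\cite{KS05} disproved in~\cite{GW11b}.

As in~\cite{Du15}, we work on the unwrapped time axis.
Section~\ref{S-Lists} shows that every group trellis and every product trellis is dominated by a KV-trellis obtained from a greedy selection.
Section~\ref{S-Dual} constructs the dual list and shows that complements of greedy selections are greedy.
Section~\ref{S-Main} contains the duality theorem and the counterexamples.

\medskip
We now fix the basic notions.
To treat groups and vector spaces together, let~$R$ be a commutative local ring with maximal ideal~$\m$ and $|R/\m|=q<\infty$.
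The main cases are $R=\F_q$ and $R=\Z_{(p)}$, whose finite modules are the finite abelian $p$-groups.
Codes and group trellises over general finite abelian groups split into their $p$-parts, and our results apply to each part.
A finite module~$G$ has length $\len G=\log_q|G|$.
Its character module is $\widehat G=\operatorname{Hom}(G,\Q/\Z)$, where $\inner{g,r\chi}=\inner{rg,\chi}$.

Fix a set $\Delta\subseteq R$ of representatives of $R/\m$ with $0,1\in\Delta$, and call its elements \emph{digits}.
The difference of two distinct digits is a unit.
A sequence $g_1,\ldots,g_r$ in~$G$ is \emph{triangular} if $\m g_i\subseteq Rg_1+\dots+Rg_{i-1}$ for all~$i$.
By induction, every element of its span is then a digit combination $\sum d_ig_i$, $d_i\in\Delta$.
A \emph{chain basis} of~$G$ is a generating family with $\len G$ members that is triangular in some order.
Equivalently, the initial segments generate a composition series.
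For $p$-groups these are the $p$-bases.
Digit expansions in a chain basis are unique, and any~$t$ of its members span a module of length at least~$t$.
A triangular generating sequence becomes a chain basis upon deleting each member that lies in the span of its predecessors.

Throughout, $A_0,\ldots,A_{n-1}$ are finite modules and
\[
   \cC\subseteq A:=A_0\times\dots\times A_{n-1}\ \text{ is a submodule},\qquad k:=\len\cC,\qquad N:=\len A .
\]
The dual code is the annihilator $\cC^\perp\subseteq\widehat A$, and $\len\cC^\perp=N-k$.
For $A=\F^n$ a nontrivial additive character of~$\F$ identifies it with the usual dual.

A \emph{trellis}~$T$ consists of finite state sets~$V_j$ and edge sets $E_j\subseteq V_j\times A_j\times V_{j+1}$ for $j\in\Z/n\Z$.
It \emph{represents} the set of label sequences of its cycles, that is, of its closed paths of length~$n$ starting in~$V_0$.
Its \emph{state complexity profile} is $\SCP(T)=(\log_q|V_j|)_j$, and profiles are compared componentwise.
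We call~$T$ \emph{linear} if the~$V_j$ can be given module structures for which all~$E_j$ are submodules.
For $R=\Z_{(p)}$ these are the group trellises.
Given such structures, the \emph{local dual}~\cite{Fo01} has state modules $\widehat{V}_j$ and edge modules
\[
  E_j^\circ=\{(v',a',u')\mid \inner{v,v'}+\inner{a,a'}-\inner{u,u'}=0\text{ for all }(v,a,u)\in E_j\}.
\]
Two linear trellises are \emph{local duals} if, for suitable module structures, one is isomorphic to the local dual of the other.

\section{Characteristic Lists and Product Trellises}\label{S-Lists}

We first describe product trellises and characteristic generators on the time axis~$\Z$.
We then single out the selections of generators that suffice for minimality.

Put $A_{j+n}=A_j$ and $\bA=\bigoplus_{j\in\Z}A_j$.
Define the shift~$z$ and the wrapping map $w:\bA\to A$ by
\[
   (zx)_j=x_{j-n},\qquad w(x)_j=\sum_{e\in\Z}x_{j+en}.
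\]
Then $\ker w=(1-z^{-1})\bA$.
For a submodule $M\subseteq\bA$ and an interval $I\subseteq\Z$, let $M_I$ consist of the elements of~$M$ supported in~$I$.
The notation $M_{<j}$, $M_{\ge j}$ is analogous.

A \emph{list} is a finite family $X=(x_l)_{l\in L}$ in~$\bA$ together with nonempty intervals $I_l=[a_l,b_l]$ such that $x_l\in\bA_{I_l}$.
For $K\subseteq L$ put $\tK=K\times\Z$.
For $\lambda=(l,e)\in\tL$ we have the \emph{translate} $x_\lambda=z^ex_l$, with interval $I_\lambda=[a_\lambda,b_\lambda]=I_l+en$.
We write $I\sqsubseteq J$ if $I+en\subseteq J$ for some $e\in\Z$.

\begin{defi}\label{D-prod}
Let~$X$ be a list and $K\subseteq L$.
Put
\[
  \Lambda_j=\{\lambda\in\tK\mid a_\lambda<j\le b_\lambda\},\qquad \Lambda_j^+=\{\lambda\in\tK\mid a_\lambda\le j\le b_\lambda\}.
\]
The trellis $T(X,K)$ has $V_j=\Delta^{\Lambda_j}$, identified with $V_{j+n}$ by translation, and
\[
   E_j=\Big\{\Big(d|_{\Lambda_j},\ \sum_{\lambda\in\Lambda_j^+}d_\lambda x_{\lambda,j},\ d|_{\Lambda_{j+1}}\Big)\ \Big|\ d\in\Delta^{\Lambda_j^+}\Big\}.
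\]
If $(w(x_l))_{l\in K}$ is a chain basis of~$\cC$, we call $T(X,K)$ a \emph{product trellis of~$\cC$}.
A family of intervals \emph{carries a chain basis of~$\cC$} if it is the family $(I_l)_{l\in K}$ of some product trellis of~$\cC$.
\end{defi}

This is the usual product of elementary trellises with spans $(a_l,b_l]$.
Each cycle comes from a choice of one digit~$d_l$ for every $l\in K$, shared by all translates.
Hence $T(X,K)$ represents the set of digit combinations $\sum_{l\in K}d_lw(x_l)$.

Now let $M\subseteq\bA$ be a submodule with $zM=M$.
Following Forney/Trott~\cite{FT93}, its \emph{granules} are
\[
   \Gamma_{[a,b]}(M)=M_{[a,b]}\big/\big(M_{[a+1,b]}+M_{[a,b-1]}\big).
\]
With $F_a^b=\{x_a\mid x\in M_{[a,b]}\}\subseteq A_a$, the map $x\mapsto x_a$ induces an isomorphism
\begin{equation}\label{e-lead}
   \Gamma_{[a,b]}(M)\cong F_a^b/F_a^{b-1}.
\end{equation}
In particular, only finitely many granules starting at~$a$ are nonzero, so lists of the following kind exist.

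\begin{defi}\label{D-char}
A \emph{granule list} of~$M$ is a list~$X$ in~$M$ such that, for every interval~$I$, the translates~$x_\lambda$ with $I_\lambda=I$ form a chain basis of $\Gamma_I(M)$.
A triangular order of each of these chain bases, compatible with translation, is part of the data.
We partially order~$\tL$ by putting $\lambda\prec\mu$ if $I_\lambda\subsetneq I_\mu$, or if $I_\lambda=I_\mu$ and~$\lambda$ comes first in that chain basis.
We order~$L$ by putting $l\prec m$ if $(l,e)\prec(m,0)$ for some~$e$.

A \emph{characteristic list} of~$\cC$ is a granule list of $U:=w^{-1}(\cC)$.
A product trellis $T(X,K)$ of~$\cC$ for which~$X$ is a characteristic list is a \emph{KV-trellis}.
\end{defi}

For $\cC\subseteq\F^n$, \eqref{e-lead} says that a characteristic list consists of one shortest element of~$U$ for each starting point.
If~$\cC$ has full support, this is a characteristic pair in the sense of~\cite{GW11b}; see Lemma~2.6 and Remark~2.7 there.

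An \emph{ideal} of a partially ordered set is a downward closed subset.
For $Q\subseteq\tL$ let~$M_Q$ be the set of finite digit combinations of the $x_\lambda$, $\lambda\in Q$.
We call~$Q$ \emph{closed} if~$M_Q$ is a submodule.
The next lemma is a periodic version of facts from~\cite{FT93,VSR96}.

\begin{lemma}\label{L-digits}
Let~$X$ be a granule list of~$M$.
\begin{enumerate}
\item[(a)] Each $x\in M$ has a unique finite expansion $x=\sum d_\lambda x_\lambda$ with $d_\lambda\in\Delta$.
It lies in~$M_I$ if and only if $I_\lambda\subseteq I$ whenever $d_\lambda\ne0$.
\item[(b)] Every ideal of~$\tL$ is closed, and $\m x_\lambda\subseteq M_{\{\mu\mid\mu\prec\lambda\}}$.
\item[(c)] Intersections of closed sets are closed.
If~$Q$ is closed, two elements of~$M$ are congruent modulo~$M_Q$ if and only if their digits outside~$Q$ agree.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{e-lead}, the symbols $x_{\lambda,a}$ with $a_\lambda=a$ and $b_\lambda\le b$ form a chain basis of~$F_a^b$.
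Given $x\in M_{[a,b]}$, we can therefore subtract a digit combination of these~$x_\lambda$ and obtain an element of $M_{[a+1,b]}$.
Repeating this gives an expansion with all intervals inside $[a,b]$.
If two expansions differ, let~$a$ be the least starting point of a translate whose digits differ.
Then the two sums differ at time~$a$.

(b) Let $I_\lambda=[a,b]$.
Modulo the predecessors of~$x_\lambda$ in the chain basis of the granule, $\m x_\lambda$ lies in $M_{[a+1,b]}+M_{[a,b-1]}$.
By~(a) it thus lies in the span of the~$x_\mu$, $\mu\prec\lambda$.
So a finite ideal, enumerated compatibly with~$\prec$, gives a triangular sequence and is closed.
Every ideal is a directed union of finite ones, and both claims follow.

(c) Uniqueness gives $M_Q\cap M_{Q'}=M_{Q\cap Q'}$.
Every element is congruent modulo~$M_Q$ to the part of its expansion outside~$Q$.
If two such parts satisfy $u=u'+v$ with $v\in M_Q$, uniqueness gives $u=u'$.
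\end{proof}

We call $K\subseteq L$ \emph{closed} if~$\tK$ is closed, and we write $M_K=M_{\tK}$.
Ideals of~$L$ are closed, and over a field every subset is.
If~$K$ is closed, then (b) and uniqueness give
\begin{equation}\label{e-closed}
   \m x_\lambda\subseteq M_{\{\mu\in\tK\mid\mu\prec\lambda\}}\quad\text{for }\lambda\in\tK .
\end{equation}
Hence the images of the~$x_l$, $l\in K$, in $M/(1-z)M$ and in~$A$ are triangular in every order compatible with~$\prec$.

\begin{prop}\label{P-count}
Let~$X$ be a characteristic list of~$\cC$.
\begin{enumerate}
\item[(a)] We have $b_l\le a_l+n$ for all~$l$, and exactly $\len A_j$ translates start at time~$j$. Thus $|L|=N$.
\item[(b)] For each~$j$, exactly $N-k$ of the sets $(a_l,b_l]$ contain~$j$ modulo~$n$.
\end{enumerate}
\end{prop}

\begin{proof}
If $u\in\bA_{[a,a]}$, then $(1-z)u\in U_{[a,a+n]}$.
Hence $F_a^{a+n}=A_a$, and (a) follows from~\eqref{e-lead}.
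The set $(a_l,b_l]$ misses~$j$ modulo~$n$ exactly when a translate of~$I_l$, necessarily unique, lies in $J=[j,j+n-1]$.
Since~$w$ maps~$U_J$ isomorphically onto~$\cC$, Lemma~\ref{L-digits}(a) shows that there are~$k$ such translates.
\end{proof}

From now on~$X$ is a characteristic list of~$\cC$.
Enumerate $L=\{l_1,\ldots,l_N\}$ compatibly with~$\prec$, and keep those~$l_i$ for which $w(x_{l_i})$ is not in the span of $w(x_{l_1}),\ldots,w(x_{l_{i-1}})$.
We call a set~$K$ obtained in this way a \emph{greedy selection}.
The codewords $w(x_l)$, $l\in K$, form a chain basis of~$\cC$, so $T(X,K)$ is a KV-trellis.

Over a field one shortens a basis by exchanging one vector at a time.
For chain bases such an exchange may destroy triangularity.
We use instead the tight-set argument familiar from Rado's theorem and from polymatroids~\cite{Ra42,Ed70}.

\begin{lemma}\label{L-greedy}
If the intervals $J_1,\ldots,J_k$ carry a chain basis of~$\cC$, then there is a greedy selection $\{m_1,\ldots,m_k\}$ with $I_{m_i}\sqsubseteq J_i$ for all~$i$.
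\end{lemma}

\begin{proof}
Consider the ideals $O_i=\{l\mid I_l\sqsubseteq J_i\}$ of~$L$.
For an ideal~$P$ put
\[
   f(P)=\len w(U_P),\qquad g(P)=|\{i\mid O_i\subseteq P\}| .
\]
By Lemma~\ref{L-digits}(a) the $i$-th member of the given chain basis lies in $w(U_{O_i})$.
Hence $g\le f$.
Replace the~$O_i$ by smaller ideals for as long as the inequality $g\le f$ is preserved.

Call~$P$ \emph{tight} if $g(P)=f(P)$.
The ideals $\emptyset$ and~$L$ are tight.
Since
\[
  f(P\cup Q)+f(P\cap Q)\le f(P)+f(Q),\qquad g(P\cup Q)+g(P\cap Q)\ge g(P)+g(Q),
\]
unions and intersections of tight ideals are tight.
Take a maximal chain of tight ideals and let $P\subsetneq Q$ be consecutive members.

Suppose $g(Q)=g(P)$.
Both~$f$ and~$g$ are monotone, so all ideals between~$P$ and~$Q$ are tight.
Hence $|Q\setminus P|=1$, and $f(Q)=f(P)$.

Suppose $g(Q)>g(P)$.
Choose~$i$ with $O_i\subseteq Q$ and $O_i\not\subseteq P$, and a maximal element~$m$ of $O_i\setminus P$.
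Then $O_i\setminus\{m\}$ is an ideal.
As it cannot replace~$O_i$, some tight ideal~$P_1$ contains it but does not contain~$m$.
The tight ideal $P\cup(P_1\cap Q)$ lies between~$P$ and~$Q$ and misses~$m$, so it equals~$P$.
Thus $P_2:=P\cup O_i$ equals $P\cup\{m\}$.
By triangularity,
\[
   f(P_2)\le f(P)+1=g(P)+1\le g(P_2)\le f(P_2).
\]
Therefore $Q=P_2$, and both~$f$ and~$g$ increase by exactly one.
Put $m_i=m$.

The chain thus adds one element at a time and defines an enumeration of~$L$ compatible with~$\prec$.
Each index~$i$ occurs at exactly one step, and these are the steps at which~$f$ increases.
So the greedy selection is $\{m_1,\ldots,m_k\}$, and $m_i\in O_i$.
\end{proof}

The next theorem is close to results of~\cite{YQ07} and~\cite{Fo15}.
We need it for an arbitrary prescribed list and with a greedy selection.

\begin{theo}\label{T-dom}
Let~$T$ be a product trellis of~$\cC$ or a linear trellis representing~$\cC$.
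Then there is a greedy selection~$K$ with $\SCP(T(X,K))\le\SCP(T)$.
\end{theo}

\begin{proof}
For product trellises this follows from Lemma~\ref{L-greedy}.
So let~$T$ be linear.
It suffices to find a product trellis of~$\cC$ whose profile is at most $\SCP(T)$.

Extend~$T$ periodically to~$\Z$, and let $\Pi\subseteq\bigoplus_{j\in\Z}E_j$ be the module of finitely supported paths.
Choose a granule list $(\pi_l)$ of~$\Pi$, with the~$E_j$ as alphabets.
Let~$s_j$ be the number of its translates with $a_\lambda<j\le b_\lambda$, and let $V_j^0\subseteq V_j$ be the module of states of paths in~$\Pi$ at time~$j$.
The paths with zero state at time~$j$ form $\Pi_{<j}+\Pi_{\ge j}$.
Hence $\len V_j^0=s_j$ by Lemma~\ref{L-digits}.

Wrapping maps~$\Pi$ into the module~$\cS$ of cycles.
Let~$\sigma$ be a cycle whose state at time~$j$ is the state of some $\pi\in\Pi$.
Follow~$\pi$ up to time~$j$, go once around~$\sigma$, and continue with~$z\pi$ from time $j+n$.
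The resulting path~$\pi'$ satisfies $w(\pi')=w(\pi)+\sigma$, so $\sigma\in w(\Pi)$.
Consequently
\[
   t:=\len\big(\cS/w(\Pi)\big)\le\len V_j-s_j\quad\text{for all }j.
\]
The cycles $w(\pi_l)$, followed by lifts of a chain basis of $\cS/w(\Pi)$, form a triangular sequence generating~$\cS$.
Their labels form a triangular sequence generating~$\cC$.
Lift the former labels to the label sequences of the~$\pi_l$, with the same intervals, and lift the last~$t$ labels to the interval $[0,n-1]$.
After deleting redundant members we obtain a product trellis of~$\cC$ with profile at most $(s_j+t)_j$.
\end{proof}

The following code will serve as our running example.
It shows that KV-trellises without a group structure cannot be disregarded.

\begin{exa}\label{E-code}
Let $R=\Z_{(2)}$ and $A=\Z_4\times\Z_2\times\Z_2\times\Z_4$, and identify~$\widehat A$ with~$A$ via
$\inner{x,y}=(x_0y_0+x_3y_3)/4+(x_1y_1+x_2y_2)/2$.
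Let~$\cC$ be generated by $g=(1,0,1,1)$ and $h=(3,1,0,1)$.
Its elements are $0,\pm g,\pm h$ and
\[
   t=2g=2h=(2,0,0,2),\qquad u=h-g=(2,1,1,0),\qquad v=h+g=(0,1,1,2).
\]
The code is self-dual, with $k=3$ and $N=6$.
Using~\eqref{e-lead} we find six characteristic intervals, each occurring once.
The possible codewords $w(x_l)$ are as follows.
\[
\begin{array}{c|c|c|c|c|c}
 [0,2]&[1,3]&[3,4]&[2,4]&[3,5]&[0,3]\\ \hline
 u&v&t&\pm g&\pm h&\pm g\text{ or }\pm h
\end{array}
\]
The selection $\{[0,2],[1,3],[2,4]\}$ gives the chain basis $u,v,\pm g$ and a KV-trellis with profile $(1,1,2,2)$.
No group trellis of~$\cC$ has $|V_0|,|V_1|\le2$.
Indeed, $\cC$ has no word of weight one, so~$E_0$ would embed in $V_0\times V_1$ and have exponent at most~$2$.
But~$E_0$ must project onto~$\Z_4$.
\end{exa}

\section{Dualizing Characteristic Lists}\label{S-Dual}

In this section we construct the dual list.
As in~\cite{GW11b}, each dual generator is found by annihilating other generators of~$\cC$.
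Over a ring it cannot annihilate all the others, and we will replace that requirement by a triangularity condition and a normalization.
The pairing we use is a coordinate-free counterpart of the matrix identity by which Duursma~\cite{Du15} expresses duality over a field.

Let $U'=w^{-1}(\cC^\perp)\subseteq\bigoplus_{j\in\Z}\widehat{A}_j$, and put $\inner{x,y}=\sum_j\inner{x_j,y_j}$ for finitely supported sequences.
Then
\begin{equation}\label{e-wrap}
   \sum_{e\in\Z}\inner{x,z^ey}=\inner{w(x),w(y)}.
\end{equation}
For $x\in U$ and $y\in U'$ this sum vanishes, and we define
\begin{equation}\label{e-beta}
   \beta(x,y)=\sum_{e\ge0}\inner{x,z^ey}=-\sum_{e<0}\inner{x,z^ey}.
\end{equation}
Clearly $\beta(zx,zy)=\beta(x,y)$, and telescoping gives
\begin{equation}\label{e-tele}
   \beta\big((1-z^{-1})u,\,y\big)=\inner{u,y}\quad\text{for }u\in\bA,\ y\in U'.
\end{equation}
The \emph{reversal} of an interval $I=[a,b]$ with $b\le a+n$ is $I^*=[b,a+n]$.
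Note that $I\subseteq J$ if and only if $J^*\subseteq I^*$.
For $x\in U_{[a,b]}$ and $y\in U'_{[c,d]}$, the first sum in~\eqref{e-beta} vanishes if $b<c$, and the second vanishes if $d<a+n$.
Thus
\begin{equation}\label{e-vanish}
   \beta(U_I,U'_J)=0\quad\text{unless }I^*\subseteq J .
\end{equation}

\begin{lemma}\label{L-rep}
Let $\chi:U\to\Q/\Z$ be a character that vanishes on $U_{<c}$ and on $U_{>d-n}$.
Then $\chi=\beta(\,\cdot\,,y)$ for some $y\in U'_{[c,d]}$.
\end{lemma}

\begin{proof}
Define the sequence~$y$ by $\inner{u,y}=\chi((1-z^{-1})u)$ for $u\in\bA$.
If~$u$ is supported at time~$j$, then $(1-z^{-1})u$ is supported in $\{j-n,j\}$.
Hence $y_j=0$ for $j\notin[c,d]$.
For $x\in U$ we have
\[
  \inner{x,z^ey}=\chi(z^{-e}x)-\chi(z^{-e-1}x),
\]
and $\chi(z^ex)=0$ for large~$|e|$.
Summing over all~$e$ and using~\eqref{e-wrap} shows $y\in U'$.
Summing over $e\ge0$ shows $\beta(x,y)=\chi(x)$.
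\end{proof}

Let $B(x,y)\in\widehat R=\operatorname{Hom}(R,\Q/\Z)$ be the character $r\mapsto\beta(rx,y)=\beta(x,ry)$.
The map~$B$ is $R$-bilinear.
The submodule $\Omega=\{\varphi\in\widehat R\mid\m\varphi=0\}$ is the character module of $R/\m$ and hence is simple.
Fix a set~$\Theta$ of representatives of $\widehat R/\Omega$ with $0\in\Theta$.
If~$R$ is a field, then $\Theta=\{0\}$.

\begin{prop}\label{P-Y}
There is a list $Y=(y_l)_{l\in L}$ in~$U'$ with intervals~$I_l^*$ such that for all $\lambda,\mu\in\tL$
\begin{enumerate}
\item[(i)] $B(x_\mu,y_\lambda)=0$ unless $\mu\succeq\lambda$,
\item[(ii)] $B(x_\lambda,y_\lambda)$ is a generator of~$\Omega$,
\item[(iii)] $B(x_\mu,y_\lambda)\in\Theta$ if $\mu\ne\lambda$.
\end{enumerate}
Every such list is a characteristic list of~$\cC^\perp$, with the reverse of~$\prec$ as its order.
\end{prop}

We call such a list \emph{dual to}~$X$.
Conditions (i)--(iii) keep their form when~$X$ and~$Y$ are exchanged and the order is reversed.

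\begin{proof}
Fix $\lambda=(l,0)$ and consider the ideal $Q=\{\mu\mid\mu\not\succeq\lambda\}$.
By Lemma~\ref{L-digits}, the module~$U_Q$ contains $U_{<b_l}$, $U_{>a_l}$ and $\m x_\lambda$, but not~$x_\lambda$.
Choose a character of~$U$ that vanishes on~$U_Q$ and not at~$x_\lambda$.
By Lemma~\ref{L-rep} it is given by some $y_l^0\in U'_{I_l^*}$.
The list $(y_l^0)$ satisfies (i) and~(ii).

To obtain~(iii), start from $y_l=y_l^0$ and run through the finitely many $\mu\succ\lambda$ in an order compatible with~$\prec$.
Adding a multiple of~$y_\mu^0$ to~$y_l$ changes $B(x_\mu,y_l)$ by an arbitrary element of~$\Omega$, so we can move this value into~$\Theta$.
The step does not affect $B(x_\nu,y_l)$ for $\nu\not\succeq\mu$.
It therefore preserves (i), (ii) and the values treated earlier.
The support stays in~$I_l^*$ because $I_\mu^*\subseteq I_l^*$.

Now let~$Y$ be any list as in the statement.
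For a finite upward closed set $O\subseteq\tL$ put
\[
   W(O)=\{y\in U'\mid B(x_\mu,y)=0\text{ for all }\mu\notin O\}.
\]
By~\eqref{e-tele} we have $W(\emptyset)=0$.
Let~$\lambda$ be minimal in~$O$.
By Lemma~\ref{L-digits}(b), $y\mapsto B(x_\lambda,y)$ maps $W(O)$ into~$\Omega$.
Its kernel is $W(O\setminus\{\lambda\})$, and $y_\lambda\in W(O)$ is mapped to a generator.
By induction the $y_\lambda$, $\lambda\in O$, in any order compatible with~$\succ$, form a chain basis of $W(O)$.

Let $J=[c,d]$ and $O=\{\lambda\mid I_\lambda^*\subseteq J\}$.
Then $U'_J\subseteq W(O)$ by~\eqref{e-vanish}, and equality holds because the generators of $W(O)$ are supported in~$J$.
Applying this also to the two shorter intervals gives
\[
   U'_{[c+1,d]}+U'_{[c,d-1]}=W\big(\{\lambda\mid I_\lambda^*\subsetneq J\}\big).
\]
Hence the~$y_\lambda$ with $I_\lambda^*=J$, in reverse order, form a chain basis of $\Gamma_J(U')$.
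\end{proof}

Fix a list~$Y$ dual to~$X$.
For $K\subseteq L$ we write $K'=L\setminus K$, and $U'_{K'}$ is formed with respect to~$Y$.
Modulo~$n$, the sets $(a_l,b_l]$ and $(b_l,a_l+n]$ are complementary.
So if $T(X,K)$ has profile $(s_j)$, Proposition~\ref{P-count}(b) shows that $T(Y,K')$ has profile $\big(|K'|-(N-k-s_j)\big)_j$.
In particular,
\begin{equation}\label{e-scp}
   \SCP(T(X,K))=\SCP(T(Y,K'))\quad\text{if }|K|=k .
\end{equation}

\begin{theo}\label{T-rank}
A set $K\subseteq L$ is closed for~$X$ if and only if~$K'$ is closed for~$Y$.
In this case
\begin{enumerate}
\item[(a)] $U_K=\{x\in U\mid\beta(x,U'_{K'})=0\}$,
\item[(b)] $\len w(U'_{K'})=N-k-|K|+\len w(U_K)$.
\end{enumerate}
\end{theo}

\begin{proof}
We claim that~$K$ is closed if and only if
\begin{equation}\label{e-orth}
   B(x_\mu,y_\lambda)=0\quad\text{for all }\mu\in\tK,\ \lambda\notin\tK .
\end{equation}
Let~$K$ be closed and $\lambda\notin\tK$.
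We use induction on $\mu\in\tK$ along~$\prec$.
By~\eqref{e-closed} and the induction hypothesis, $\m B(x_\mu,y_\lambda)=0$.
So $B(x_\mu,y_\lambda)\in\Omega\cap\Theta=\{0\}$.

Conversely, assume~\eqref{e-orth}, and let $x=\sum d_\mu x_\mu\in U$.
If $x\in U_K$, then $B(x,y_\lambda)=0$ for all $\lambda\notin\tK$.
Otherwise, let~$\lambda$ be maximal among the indices outside~$\tK$ with nonzero digit.
Then $B(x,y_\lambda)=d_\lambda B(x_\lambda,y_\lambda)\ne0$.
Thus~$U_K$ is the annihilator of these~$y_\lambda$, and in particular it is a submodule.
This proves the claim.
By symmetry, \eqref{e-orth} is also equivalent to~$K'$ being closed.
The first assertion and~(a) follow.

For~(b), put $S=U/(1-z)U$ and $S'=U'/(1-z)U'$.
The sum
\[
   \gamma(x,y)=\sum_{e\in\Z}\beta(x,z^ey)
\]
has finitely many nonzero terms by~\eqref{e-beta} and induces a pairing $S\times S'\to\Q/\Z$.
For $r\in R$ we have $\gamma(x_m,ry_l)=0$ unless $m\succeq l$.
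Moreover $\gamma(x_l,ry_l)=\beta(x_l,ry_l)$, because distinct translates of~$l$ are incomparable.
Consider a combination $\sum r_lx_l$ whose coefficients are units or zero, and not all zero.
Taking~$l$ maximal with $r_l\neq0$, we see that it pairs nontrivially with~$Ry_l$.
The images of the~$x_l$ are triangular and generate~$S$.
It follows that they form a chain basis of~$S$ and that~$\gamma$ has trivial left kernel.
The same holds for~$S'$.
Thus~$\gamma$ is a perfect pairing of modules of length~$N$.

By~\eqref{e-closed}, the images $S_K$ of~$U_K$ and $S'_{K'}$ of~$U'_{K'}$ have lengths $|K|$ and $N-|K|$.
They are orthogonal by~(a), so each is the annihilator of the other.
Let~$Z$ and~$Z'$ be the kernels of the maps $S\to\cC$ and $S'\to\cC^\perp$ induced by~$w$.
Then $\len Z'=k$, and~$Z$ is the image of $(1-z^{-1})\bA$.
By \eqref{e-tele} and~\eqref{e-wrap},
\[
   \gamma\big((1-z^{-1})u,y\big)=\inner{w(u),w(y)},
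\]
so~$Z'$ is the annihilator of~$Z$.
Therefore
\[
   \len w(U'_{K'})=\len(S'_{K'}+Z')-k=N-\len(S_K\cap Z)-k .
\]
Since $\len(S_K\cap Z)=|K|-\len w(U_K)$, this is~(b).
\end{proof}

A greedy selection need not be closed.
It is, however, determined by a chain of closed sets, and this suffices to dualize it.

\begin{cor}\label{C-greedy}
A set~$K$ is a greedy selection for~$X$ if and only if~$K'$ is a greedy selection for~$Y$.
\end{cor}

\begin{proof}
An enumeration $l_1,\ldots,l_N$ is compatible with the order of~$X$ exactly when its reverse is compatible with the order of~$Y$.
Put $P_i=\{l_1,\ldots,l_i\}$.
Theorem~\ref{T-rank}(b), applied to the ideals $P_{i-1}$ and~$P_i$, gives
\[
  \big(\len w(U_{P_i})-\len w(U_{P_{i-1}})\big)+\big(\len w(U'_{P'_{i-1}})-\len w(U'_{P'_i})\big)=1 .
\]
So~$l_i$ is kept by exactly one of the two greedy procedures.
\end{proof}

\section{A Duality for KV-Trellises of Group Codes}\label{S-Main}

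We can now state the main result.
Recall that the alphabets~$A_j$ and the code~$\cC$ are arbitrary.

\begin{theo}\label{T-main}
Let $X=(x_l)_{l\in L}$ be a characteristic list of~$\cC$ with intervals~$I_l$.
Then there is a characteristic list $Y=(y_l)_{l\in L}$ of~$\cC^\perp$ with intervals~$I_l^*$ that has the following properties.
Here $K\subseteq L$ denotes a set of size~$k$, and $K'=L\setminus K$.
\begin{enumerate}
\item[(1)] For every~$K$, the trellis $T(X,K)$ is linear and represents~$\cC$ if and only if $T(Y,K')$ is linear and represents~$\cC^\perp$.
In this case the two trellises are local duals.
\item[(2)] For every~$K$, the intervals $(I_l)_{l\in K}$ carry a chain basis of~$\cC$ if and only if the intervals $(I_l^*)_{l\in K'}$ carry a chain basis of~$\cC^\perp$.
The resulting product trellises have the same profile.
\item[(3)] Let~$T$ be a linear trellis or a product trellis of~$\cC$ or of~$\cC^\perp$.
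Then there is a set~$K$ such that $T(X,K)$ is a KV-trellis of~$\cC$, $T(Y,K')$ is a KV-trellis of~$\cC^\perp$, and
\[
   \SCP(T(X,K))=\SCP(T(Y,K'))\le\SCP(T).
\]
In particular, the product trellises of~$\cC$ and of~$\cC^\perp$ have the same minimal profiles.
\end{enumerate}
Every list dual to~$X$ has these properties.
\end{theo}

If~$R$ is a field, then $T(X,K)$ is always linear, and it represents~$\cC$ exactly when the selected codewords are independent.
So part~(1) contains both assertions of \cite[Thm.~4.3]{GW11b}.

Parts (2) and~(3) will follow from the results on greedy selections.
For~(1) we still have to provide module structures on the state sets and a pairing between them.
Let~$Y$ be dual to~$X$.

\begin{prop}\label{P-local}
Let~$K$ be closed, with $|K|=k$ and $w(U_K)=\cC$.
Then $T(X,K)$ and $T(Y,K')$ are linear trellises representing~$\cC$ and~$\cC^\perp$, and they are local duals.
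\end{prop}

\begin{proof}
Put $M=U_K$ and $M'=U'_{K'}$.
By Theorem~\ref{T-rank}, $K'$ is closed and $w(M')=\cC^\perp$.
The selected codewords are triangular by~\eqref{e-closed}, so the two trellises represent~$\cC$ and~$\cC^\perp$.

Let $\Lambda_j$ and $\Lambda_j^+$ be as in Definition~\ref{D-prod}.
By Lemma~\ref{L-digits}(a) we have $M_{<j}+M_{\ge j}=U_{\tK\setminus\Lambda_j}$.
By Lemma~\ref{L-digits}(c), the class $[x]_j$ of $x\in M$ in
\[
    V_j:=M/(M_{<j}+M_{\ge j})
\]
determines, and is determined by, the digits of~$x$ on~$\Lambda_j$.
This identifies~$V_j$ with the state set of $T(X,K)$, and the edge set becomes the module
$E_j=\{([x]_j,x_j,[x]_{j+1})\mid x\in M\}$.
So $T(X,K)$ is linear.
In the same way~$M'$ gives modules $V_j'$ and~$E_j'$ for $T(Y,K')$.
By~\eqref{e-scp}, $\len V_j=\len V_j'=:s_j$.

For $x\in M$ and $y\in M'$ we have $\inner{x,y}=\beta((1-z^{-1})x,y)=0$ by Theorem~\ref{T-rank}(a).
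Hence
\begin{equation}\label{e-statepair}
   \big\langle[x]_j,[y]_j\big\rangle:=\sum_{i<j}\inner{x_i,y_i}=-\sum_{i\ge j}\inner{x_i,y_i}
\end{equation}
is a well-defined pairing on $V_j\times V_j'$, compatible with the shift.

To see that it is perfect, suppose $[x]_j$ pairs trivially with~$V_j'$.
Let~$u$ agree with~$x$ at times $i<j$ and vanish elsewhere.
Then $\inner{u,y}=0$ for all $y\in M'$.
Since $zM'=M'$ and $w(M')=\cC^\perp$, identity~\eqref{e-wrap} gives $u\in U$.
Now~\eqref{e-beta} gives $\beta(u,M')=0$, so $u\in M$ by Theorem~\ref{T-rank}(a).
Thus $x=u+(x-u)\in M_{<j}+M_{\ge j}$, that is, $[x]_j=0$.
As the lengths agree, \eqref{e-statepair} identifies~$V_j'$ with~$\widehat V_j$.

It is immediate from~\eqref{e-statepair} that $E_j'\subseteq E_j^\circ$, and it remains to compare lengths.
The initial state of an edge determines its digits on~$\Lambda_j$.
The label then determines the digits of the translates starting at~$j$, because their symbols at time~$j$ belong to a chain basis of~$A_j$.
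So $\len E_j=|\Lambda_j^+|$, and the analogous statement holds for~$Y$.
We count the first set by starting points and the second by ending points:
\[
  \len E_j=s_j+|\{\lambda\in\tK\mid a_\lambda=j\}|,\qquad
  \len E'_j=s_{j+1}+|\{\lambda\notin\tK\mid a_\lambda+n=j\}| .
\]
By Proposition~\ref{P-count}(a) these add up to $s_j+\len A_j+s_{j+1}$.
Hence $E_j'=E_j^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
Let~$Y$ be dual to~$X$, as provided by Proposition~\ref{P-Y}.

(1) Suppose $T(X,K)$ is linear and represents~$\cC$.
It has at most $q^k=|\cC|$ cycles, so only one cycle has label zero.
The zero cycle of the module structure is therefore the cycle with all digits zero.
Extend the trellis periodically to~$\Z$ and consider the paths that agree with this cycle at all but finitely many times.
Their label sequences form a module by linearity, and they form the set~$U_K$ by Definition~\ref{D-prod}.
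So~$K$ is closed and $w(U_K)=\cC$, and Proposition~\ref{P-local} applies.

If $T(Y,K')$ is linear and represents~$\cC^\perp$, the same argument shows that~$K'$ is closed and $w(U'_{K'})=\cC^\perp$.
By Theorem~\ref{T-rank}, $K$ is closed and $w(U_K)=\cC$.
Again Proposition~\ref{P-local} applies.

(2) Suppose $(I_l)_{l\in K}$ carries a chain basis of~$\cC$.
Lemma~\ref{L-greedy} gives a greedy selection~$H$ and a bijection $\phi:H\to K$ with $I_l\sqsubseteq I_{\phi(l)}$.
Starting from $l\in H\setminus K$, apply~$\phi$ repeatedly until the result lies outside~$H$.
This terminates because~$\phi$ is injective and~$l$ is not in its image.
We obtain a bijection $\psi:H\setminus K\to K\setminus H$ with $I_l\sqsubseteq I_{\psi(l)}$.
Extended by the identity on $L\setminus(H\cup K)$, it is a bijection $\psi:K'\to H'$ with $I^*_{\psi(l)}\sqsubseteq I_l^*$.
By Corollary~\ref{C-greedy}, the codewords $w(y_{\psi(l)})$, $l\in K'$, form a chain basis of~$\cC^\perp$.
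A translate of $y_{\psi(l)}$ is supported in~$I_l^*$, so $(I_l^*)_{l\in K'}$ carries this chain basis.
The converse follows by exchanging the roles of~$X$ and~$Y$.
The profiles agree by~\eqref{e-scp}, since they depend only on the intervals.

(3) Apply Theorem~\ref{T-dom} to~$X$ or to~$Y$, and then use Corollary~\ref{C-greedy} and~\eqref{e-scp}.
\end{proof}

It is natural to ask whether linearity can be dropped from the equivalence in~(1), or whether the chain bases in~(2) can always be taken to be the selected generators themselves.
Either would be the dual rank condition in its literal form.
Both fail, even if we are free to choose~$X$ as well as~$Y$.

\begin{exa}\label{E-fail}
Let $\cC=\cC^\perp$ be the code of Example~\ref{E-code}.
Up to translation, reversal exchanges
\[
   [0,2]\leftrightarrow[2,4],\qquad [1,3]\leftrightarrow[3,5],\qquad [3,4]\leftrightarrow[0,3].
\]
As an instance of Theorem~\ref{T-main}(1), the ideal $\{[0,2],[3,4],[2,4]\}$ gives a group trellis with profile $(2,1,1,1)$, whose local dual has the intervals $[1,3],[3,4],[3,5]$.

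Now let~$X$ and~$Y$ be any two characteristic lists.
Suppose first that the generator of~$X$ on $[0,3]$ wraps to~$\pm g$.
The selection $K=\{[3,4],[0,3],[3,5]\}$ gives the chain basis $t,\pm g,\pm h$, so $T(X,K)$ is a KV-trellis of~$\cC$.
The reversed complementary intervals are $[2,4],[3,5],[0,2]$, and on these~$Y$ has the codewords $\pm g,\pm h,u$.
In $\cC/\{0,u\}\cong\Z_4$ they become $\pm1,\pm1,0$.
Their $\{0,1\}$-combinations take only three values there, so $T(Y,K')$ does not represent~$\cC^\perp$.
(In accordance with part~(2), these intervals do carry the chain basis $t,h,u$.)

If the generator of~$X$ on $[0,3]$ wraps to $\pm h$, take $K=\{[3,4],[0,3],[2,4]\}$.
Again $T(X,K)$ is a KV-trellis of~$\cC$.
The codewords selected from~$Y$ are now $\pm g,\pm h,v$, and the same argument applies modulo~$v$.

The failure is not caused by the mixed alphabets.
Embed~$\cC$ in $\Z_4^4$ via $\Z_2\cong2\Z_4$.
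This adds the characteristic intervals $[1,5]$ and $[2,6]$, which we do not select.
Reducing the two middle coordinates modulo~$2$ maps the new dual code onto the old one.
It maps the generators on $[1,1]$ and $[2,2]$ to zero and the others to a characteristic list of the old dual code.
So the same selections fail.
\end{exa}

Part~(3) shows that the duality of profiles reaches beyond linear trellises.
It does not reach all trellises.
The next example uses a graph in which every edge lies in exactly one triangle, in the spirit of Ruzsa/Szemer\'edi~\cite{RS78}.

\begin{exa}\label{E-nonlinear}
Let $\cC=\{(c,c,c)\mid c\in\F_{11}\}$.
Put $V_0=V_1=\{1,2,3,4\}$, and let~$V_2$ be the set of two-element subsets of $\{1,2,3,4\}$.
Assign distinct ordered pairs $(i,j)$ with $i\ne j$ to the eleven elements~$c$.
For each of them insert the edges $i\to j\to\{i,j\}\to i$, all labeled~$c$.
A cycle through $i\in V_0$ and $j\in V_1$ must pass through a set containing both~$i$ and~$j$.
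So there are no further cycles, and the trellis represents~$\cC$ with $|V_0||V_1||V_2|=96$.

The code~$\cC^\perp$ has $121$ words and minimum distance~$2$.
In any trellis representing it, two different cycles have different state sequences.
Otherwise, exchanging one edge would produce two codewords at distance~$1$.
Hence every trellis of~$\cC^\perp$ satisfies $|V_0||V_1||V_2|\ge121$.
\end{exa}

We finish with self-dual codes over a field.
It was asserted in~\cite{KS05} that the lexicographically first characteristic matrix~$X$ of such a code satisfies the dual rank condition with itself.
This is false for the extended Hamming code \cite[Ex.~4.13]{GW11b}.
A different choice of~$X$ always works.

\begin{theo}\label{T-selfdual}
Let $\cC=\cC^\perp\subseteq\F^n$.
Then~$\cC$ has a characteristic list~$X$ that is dual to itself, up to reindexing and translation.
Thus $(X,X)$ satisfies the dual rank condition, and dual selections of full rank give local duals.
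\end{theo}

\begin{proof}
Here $U'=U$.
Identify $\widehat\F$ with~$\F$, so that~$B$ is given by~\eqref{e-beta} with the dot product.
Because $\sum_e x\cdot z^ey=0$ for $x,y\in U$, we have
\[
   G(x,y):=\sum_{e\in\Z}B(x,z^ey)=\sum_{e\in\Z}e\,(x\cdot z^ey).
\]
This form is alternating, since $x\cdot z^ex=x\cdot z^{-e}x$.

Start with any characteristic list.
Its intervals have distinct starting points modulo~$n$, and by Proposition~\ref{P-Y} reversal induces an involution $l\mapsto l^*$ of~$L$.
A self-dual code has no word of weight one.
So $b_l>a_l$ for all~$l$, and by reversal $b_l<a_l+n$.
Hence~$I_m$ contains at most one translate of~$I_l^*$.
By~\eqref{e-vanish}, at most one term $B(x_l,z^ex_m)$ of $G(x_l,x_m)$ is nonzero, and
\begin{equation}\label{e-G}
    G(x_l,x_m)\ne0\ \Longrightarrow\ I_{l^*}\sqsubseteq I_m .
\end{equation}
Let~$y_l$ be the translate of~$x_{l^*}$ with interval~$I_l^*$.
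Then $B(x_l,y_l)=x_{l,b_l}\,y_{l,b_l}\ne0$.
So $G(x_l,x_{l^*})\ne0$, and in particular $l^*\ne l$.
The list $(y_l)$ will thus satisfy (i)--(iii) of Proposition~\ref{P-Y} as soon as $G(x_l,x_m)=0$ for all $m\ne l^*$.

We achieve this one pair at a time.
Let $P\subseteq L$ be nonempty and stable under the involution, and suppose the required orthogonality holds for all $l\notin P$.
Initially $P=L$.
Choose $l\in P$ with the shortest interval, so that~$l^*$ has the longest interval in~$P$.
Let $m\in P\setminus\{l,l^*\}$.
By~\eqref{e-G} we have $G(x_l,x_m)=0$.
If $G(x_{l^*},x_m)\ne0$, then~$I_m$ properly contains a translate of~$I_l$.
In that case subtract from~$x_m$ the multiple of the corresponding translate of~$x_l$ that makes $G(x_{l^*},x_m)$ zero.
This does not change the class of~$x_m$ in its granule, so the list remains characteristic.
It also keeps~$x_m$ orthogonal to~$x_l$ and to the generators outside~$P$.
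Having done this for all~$m$, we continue with $P\setminus\{l,l^*\}$.
The last assertion of the theorem follows from Theorem~\ref{T-main}(1).
\end{proof}

\end{document}
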